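\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title{\Large The Minimum Exponential Domination Number\\ of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-10mm}

\begin{abstract}
A set $S$ of vertices of a graph $G$ is an exponential dominating set if every vertex outside $S$ collects weight at least $1$, where each $v\in S$ sends weight $2^{1-d}$ to the vertices at distance $d$ from it in $G-(S\setminus\{v\})$. Let $\gamma_e(G)$ be the smallest size of such a set. Bessy, Ochem, and Rautenbach [Exponential domination in subcubic graphs, Electron. J. Combin. 23 (2016) \#P4.42] proved $\gamma_e(G)\geq n/(6\log_2(n+2)+4)$ for subcubic graphs of order $n$, and asked for the true order of magnitude of the minimum.

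We determine the order of magnitude, the leading constant, and the second-order term: the minimum of $\gamma_e(G)$ over all subcubic graphs of order $n$ is
$$\frac{\ln(3/2)\, n}{\log_2 n-\big(1-2\ln(3/2)\big)\log_2\log_2 n+O(1)}.$$
For even $n$, the same formula holds for connected cubic graphs. We also disprove the bound $\gamma_e(T)\geq \frac15(n+1)$ that these authors proposed for subcubic trees.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & exponential domination, subcubic graph, cubic graph, non-backtracking walk, random lift\\
\textbf{MSC2020:} & 05C69, 05C81
\end{tabular}
}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. A graph is {\it subcubic} if its maximum degree is at most $3$. We write $[k]=\{1,\ldots,k\}$, and all constants hidden in $O(\cdot)$ are absolute.

Exponential domination was introduced by Dankelmann et al.~\cite{ddems} to model influence that halves with every step. Let $S$ be a set of vertices of a graph $G$. For $u\in V(G)\setminus S$ and $v\in S$, let ${\rm dist}_{(G,S)}(u,v)$ denote the possibly infinite distance between $u$ and $v$ in $G-(S\setminus\{v\})$, and put
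$$w_{(G,S)}(u)=\sum_{v\in S}2^{1-{\rm dist}_{(G,S)}(u,v)}.$$
For $u\in S$, put $w_{(G,S)}(u)=2$. One calls $S$ an {\it exponential dominating set} if $w_{(G,S)}\geq 1$ everywhere. The smallest size of such a set is the {\it exponential domination number} $\gamma_e(G)$.

Bounds for general graphs can be found in \cite{ddems,bor1}. For subcubic graphs, the following is known.

\begin{theorem}[Bessy, Ochem, and Rautenbach \cite{bor2}]\label{thmold}
Every connected subcubic graph $G$ of order $n$ satisfies
$$\frac{n}{6\log_2(n+2)+4}\leq\gamma_e(G)\leq\frac{n+2}{3}.$$
If $0<\alpha<\frac{2}{3\ln 2}\approx 0.96$, then there are cubic graphs $G$ of arbitrarily large order $n$ with $\gamma_e(G)\leq 3n/(\ln n)^{\alpha}$.
\end{theorem}
The bound $\frac{n+2}{3}$ is attained. At the lower end, Theorem \ref{thmold} leaves the exponent of the logarithm undetermined, and finding the order of magnitude is posed as a problem in \cite{bor2}. Henning, J\"ager, and Rautenbach \cite{hjr} also point out this gap, and we know of no later improvement on either side of it. Our two main results close it. Throughout the paper, let
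$$c=\ln\frac32\approx 0.405\qquad\mbox{and}\qquad \ell(n)=\log_2 n-(1-2c)\log_2\log_2 n.$$

\begin{theorem}\label{thmlb}
There is a constant $C$ such that every subcubic graph $G$ of order $n\geq 2$ satisfies
$$\gamma_e(G)\geq\frac{c\,n}{\ell(n)+C}.$$
\end{theorem}
Apart from the value of $C$, this is best possible for every large order.

\begin{theorem}\label{thmub}
There is a constant $C$ such that, for every sufficiently large $n$, some connected subcubic graph $G$ of order $n$ satisfies
$$\gamma_e(G)\leq\frac{c\,n}{\ell(n)-C}.$$
If $n$ is even, then $G$ can be chosen to be cubic.
\end{theorem}
Hence the least exponential domination number of a subcubic graph of order $n$ is
$$c\,\frac{n}{\log_2 n}+c(1-2c)\,\frac{n\log_2\log_2 n}{(\log_2 n)^2}+O\left(\frac{n}{(\log_2 n)^2}\right).$$
Since we do not compute $C$, we also record an explicit estimate, which improves the lower bound of Theorem \ref{thmold} by a factor of more than $2$ for all $n\geq 2$.

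\begin{proposition}\label{propexplicit}
Every subcubic graph $G$ of order $n\geq 2$ satisfies $\gamma_e(G)\geq\frac{n}{3\log_2 n}$.
\end{proposition}
Informally, the constants in Theorems \ref{thmlb} and \ref{thmub} arise as follows. Let $S$ be an exponential dominating set of density $p$ in a cubic graph, and let $r=\log_2(1/p)$. From any vertex, the non-backtracking random walk must hit $S$ within $\log_2 n$ steps with probability at least about $\frac13$. A typical vertex has distance about $r$ or more from $S$, so the first $r$ steps are wasted. On the other hand, keeping the vertices of $S$ at mutual distance about $2r$ raises the hitting rate from $p$ to $p/(1-2rp)$. This suggests the equation $(\log_2 n-r)\,p/(1-2rp)=\ln\frac32$.

The proof of Theorem \ref{thmlb} starts, like that of the lower bound in \cite{bor2}, by discarding the contributions of distant vertices. We then replace double counting by a spectral argument, modelled on the fact that hitting times of stationary reversible Markov chains are mixtures of exponential distributions \cite[Chapter 3]{af}. It uses the standard polynomials that count non-backtracking walks \cite{abls,no}, and the known device of making a graph regular by attaching infinite trees \cite{ct,mm}. For Theorem \ref{thmub}, we take a random lift, in the sense of Amit and Linial \cite{al}, of a specially designed graph of logarithmic order. We explore the lift breadth first, as Bollob\'as and Fernandez de la Vega \cite{bf} did for random regular graphs.

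Our last result concerns subcubic trees $T$ of order $n$. Bessy et al.~\cite{bor2} proved $\gamma_e(T)\geq\frac16(n+2)$ and expected that $\gamma_e(T)\geq\frac15(n+1)$. This fails, even asymptotically.

\begin{proposition}\label{proptree}
For every positive integer $t$, there is a subcubic tree $T$ of order $42t+4$ with $\gamma_e(T)\leq 8t+1$.
\end{proposition}
Section 2 contains the proofs, and Section 3 lists some remaining questions.

\section{Proofs of the results}

In a loopless cubic multigraph, finite or infinite, the {\it non-backtracking random walk} $X_0,X_1,\ldots$ leaves $X_0$ along a uniformly random edge. Afterwards it always chooses uniformly between the two edges other than the one just used. It follows a given non-backtracking walk of length $t\geq 1$ from $X_0$ with probability $\frac13\cdot 2^{1-t}$.

Let $\phi_t$ and $U_t$ be the two sequences of polynomials in $x$ that satisfy the recurrence
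\begin{equation}\label{erec}
2f_{t+1}=xf_t-f_{t-1}\qquad(t\geq 1)
\end{equation}
with $\phi_0=U_0=1$, $\phi_1=x/3$, and $U_1=x/2$. If $A$ is the adjacency matrix of the multigraph, then the $(u,v)$-entry of $\phi_t(A)$ equals ${\bf P}[X_t=v\mid X_0=u]$. This well-known fact follows by induction on $t$; see \cite{abls,no}. We abbreviate
$$y=y(x)=\frac{9-x^2}{6}.$$

\begin{lemma}\label{lempoly}
Let $L$ be a sufficiently large even integer, and let $r=\lfloor\log_2L\rfloor$.
\begin{enumerate}[(i)]
\item $U_r^2$ is a linear combination of $\phi_0,\ldots,\phi_{2r}$ whose coefficients are non-negative and have sum $(2-2^{-r})^2$.
\item $yU_r^2=\sum_{j=0}^r2^{j-r}(\phi_{2j}-\phi_{2j+2})$.
\item Uniformly for $x\in[-3,3]$, we have $y\phi_L=O(1/L)$ and
$$(1+ry)\phi_L\geq\tfrac14U_r^2\,e^{-(L-3r)y}-O(1/L).$$
\end{enumerate}
\end{lemma}
{\it Proof:} Let $\lambda$ and $\kappa$ be the roots of $2z^2-xz+1$. Then $\lambda\kappa=\frac12$ and $U_t=\sum_{i=0}^t\lambda^i\kappa^{t-i}$, and squaring gives $U_r^2=\sum_{j=0}^r2^{j-r}U_{2j}$. Moreover,
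\begin{equation}\label{eid}
U_t=\tfrac32\phi_t+\tfrac14U_{t-2}\quad(t\geq 2)\qquad\mbox{and}\qquad yU_t=\phi_t-\phi_{t+2}\quad(t\geq 0),
\end{equation}
because in each identity both sides satisfy (\ref{erec}) and agree for the first two values of $t$. As $\phi_t(3)=1$ and $U_r(3)=2-2^{-r}$, this proves (i) and (ii).

The functions in (iii) are even, so let $x\geq 0$. If $x\leq 2.9$, then $|\lambda|,|\kappa|\leq 0.9$ and $y\geq 0.09$. Thus $|U_t|\leq(t+1)0.9^t$, and both $\phi_L$ and $U_r^2e^{-(L-3r)y}$ are exponentially small in $L$.

Now let $2.9\leq x\leq 3$. We may take $\lambda=e^{-\theta}\in[0.88,1]$ and $0<\kappa<0.6$. Since $x=2e^{-\theta}+e^{\theta}$, we have $6y=5-4e^{-2\theta}-e^{2\theta}$, which gives $\theta/2\leq y\leq\theta$ and $y=\theta-O(\theta^2)$. The formula $U_t=(\lambda^{t+1}-\kappa^{t+1})/(\lambda-\kappa)$ and (\ref{eid}) yield
$$0\leq U_r\leq(2+O(\theta))e^{-r\theta}\qquad\mbox{and}\qquad\phi_L=(1+O(\theta))e^{-L\theta}+O(0.6^L).$$
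Note that $\theta^je^{-L\theta/4}=O(L^{-j})$ for $j\in[2]$. It follows that $y\phi_L=O(1/L)$ and, as $1+ry=e^{r\theta}(1+O(r^2\theta^2))$, that
$$(1+ry)\phi_L=e^{-(L-r)\theta}+O(1/L).$$
Finally, $e^{-(L-3r)y}-e^{-(L-3r)\theta}\leq L(\theta-y)e^{-L\theta/4}=O(1/L)$, and therefore
$$\tfrac14U_r^2\,e^{-(L-3r)y}\leq e^{-(L-r)\theta}+O(1/L).$$
This proves (iii). $\Box$

\medskip

\noindent For the two lower bounds, let $S$ be a minimum exponential dominating set of a subcubic graph $G$ of order $n$, and let $p=|S|/n$. Take two copies of $G$, and join the two copies of each vertex $v$ by $3-d_G(v)$ parallel edges. The result is a cubic multigraph $G'$ of order $N=2n$. Let $S'$ be the union of the two copies of $S$, and let $W=V(G')\setminus S'$. For $u\in W$, let $g_t(u)$ be the probability that the non-backtracking random walk from $u$ in $G'$ satisfies $X_0,\ldots,X_t\in W$. Put $a_t=\frac1N\sum_{u\in W}g_t(u)$.

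\begin{lemma}\label{lemavoid}
For all $t\geq 0$ and $u\in W$,
$$g_t(u)\leq\frac{2+pn2^{-t}}{3},\qquad 0\leq a_t-a_{t+1}\leq p,\qquad\mbox{and}\qquad a_t\geq 1-(t+1)p.$$
\end{lemma}
{\it Proof:} Identify $G$ with the copy that contains $u$. The vertices $v\in S$ with ${\rm dist}_{(G,S)}(u,v)>t$ contribute at most $pn2^{-t}$ to $w_{(G,S)}(u)$. For every other $v\in S$, fix a shortest path from $u$ to $v$ in $G-(S\setminus\{v\})$. The probability that the walk follows this path is one third of the contribution of $v$, and these events are disjoint. Hence $1-g_t(u)\geq\frac13(1-pn2^{-t})$.

If $X_0$ is uniformly distributed on $V(G')$, then so is every $X_t$, and $a_t={\bf P}[X_0,\ldots,X_t\in W]$. This implies the other inequalities. $\Box$

\medskip

\noindent {\it Proof of Proposition \ref{propexplicit}:} The bound is trivial for $n\leq 3$. Otherwise, choose $t\geq 0$ with $z=n2^{-t}\in[3,6]$. Lemma \ref{lemavoid} gives $1-(t+1)p\leq a_t\leq\frac13(1-p)(2+pz)$, and so
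$$\frac1p\leq 3t+1+z=3\log_2n+(1+z-3\log_2z).$$
The term in brackets is convex in $z$ and negative at $z=3$ and $z=6$. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{thmlb}:} By increasing $C$, we may assume that $n$ is large. Let $L$ be the even integer with $\log_2n+1\leq L<\log_2n+3$, and let $r=\lfloor\log_2L\rfloor$. Since $c<1$, we may also assume that $p\leq 1/L$.

Start with $G'-S'$, and, for every edge of $G'$ between a vertex $u\in W$ and $S'$, join $u$ to the root of a new infinite tree in which each vertex has two children. Let $H$ be the resulting cubic multigraph. Its adjacency operator $A$ is self-adjoint of norm at most $3$ on the square-summable functions on $V(H)$. Let $\Delta=3I-A$, and let ${\bf 1}_W$ be the indicator function of $W$.

A non-backtracking walk in $H$ that leaves $W$ never returns. Therefore $g_t=\phi_t(A){\bf 1}_W$ on $W$, and we use this formula to extend $g_t$ to a non-negative, finitely supported function on $V(H)$. By the spectral theorem, there is a measure $\nu$ on $[-3,3]$ such that
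$$\langle{\bf 1}_W,f(A){\bf 1}_W\rangle=N\int f\,d\nu$$
for every polynomial $f$. In particular, $\int\phi_t\,d\nu=a_t$, and $\nu$ has total mass at most $1$.

Averaging $g_L$ over $W$ gives $\int\phi_L\,d\nu\leq\frac23+O(1/L)$. We gain an additional term by shifting the weights in this average away from $S'$.

\begin{claim}\label{claimshift}
$\int(1+ry)\phi_L\,d\nu\leq\frac23+O(1/L)$.
\end{claim}
{\it Proof of Claim \ref{claimshift}:} Let
$$g=\tfrac16(3I+A)g_L=\tfrac16g_{L-1}+\tfrac12g_L+\tfrac13g_{L+1}.$$
By Lemma \ref{lemavoid}, we have $g\leq\frac{2+p}{3}$ on $W$ and $\langle{\bf 1}_W,g\rangle\geq N(a_L-p)$. Furthermore, $\Delta g=(y\phi_L)(A){\bf 1}_W$, so Lemma \ref{lempoly}(iii) gives $\|\Delta g\|=O(\sqrt N/L)$.

Let $d(u)$ be the distance in $H$ from $u$ to $V(H)\setminus W$, and define
$$\psi=\min\{d,r\},\qquad\chi=r{\bf 1}_W-\psi,\qquad\mu={\bf 1}_W+\Delta\psi.$$
Let $u\in W$. If $d(u)\leq r$, then $\psi$ decreases by $1$ along one edge leaving $u$ and increases by at most $1$ along each of the other two, so $\Delta\psi(u)\geq-1$. If $d(u)>r$, then $\Delta\psi(u)\geq 0$. Thus $\mu\geq 0$ on $W$. Outside $W$, the function $\mu$ equals $-1$ at the at most $3pN$ roots of the new trees and vanishes elsewhere. As the values of $\Delta\psi$ sum to $0$, we get $\sum_{u\in W}\mu(u)\leq|W|+3pN=(1+2p)N$. Since $g\geq 0$,
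\begin{equation}\label{emu}
\langle\mu,g\rangle\leq\frac{2+p}{3}(1+2p)N=\left(\frac23+O(1/L)\right)N.
\end{equation}
For $j\geq 1$, at most $3pN2^{j-1}$ vertices $u$ have $d(u)=j$. Hence
$$\|\chi\|^2\leq 3pN\sum_{j=1}^r2^{j-1}(r-j)^2=O(pN2^r)=O(N),$$
and the Cauchy--Schwarz inequality yields
$$\langle\mu,g\rangle=\langle{\bf 1}_W,g\rangle+r\langle{\bf 1}_W,\Delta g\rangle-\langle\chi,\Delta g\rangle\geq N\int(1+ry)\phi_L\,d\nu-O(N/L).$$
Comparing this with (\ref{emu}) proves the claim. $\Box$

\medskip

\noindent Let $\nu'$ be the measure with $d\nu'=\frac14U_r^2\,d\nu$, and let $\rho$ be its total mass. Lemma \ref{lempoly}(i) and Lemma \ref{lemavoid} give $\rho\geq\rho_0$, where
$$\rho_0=(1-2^{-r-1})^2(1-(2r+1)p)=1-2rp-O(1/L).$$
Lemma \ref{lempoly}(ii) and Lemma \ref{lemavoid} give
$$\int y\,d\nu'=\frac14\sum_{j=0}^r2^{j-r}(a_{2j}-a_{2j+2})\leq p.$$
By Claim \ref{claimshift}, Lemma \ref{lempoly}(iii), and Jensen's inequality,
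$$\frac23+O(1/L)\geq\int e^{-(L-3r)y}\,d\nu'\geq\rho\,e^{-(L-3r)p/\rho}\geq\rho_0\,e^{-(L-3r)p/\rho_0}.$$
Taking logarithms, multiplying by $\rho_0$, and using $-\rho_0\ln\rho_0\leq 1-\rho_0$, we obtain $c\rho_0\leq(L-3r)p+1-\rho_0+O(1/L)$. Substituting the value of $\rho_0$ turns this into
$$p\big(L-(1-2c)r\big)\geq c-O(1/L).$$
Since $L-(1-2c)r=\ell(n)+O(1)$, it follows that $c/p\leq\ell(n)+O(1)$. $\Box$

\medskip

\noindent We turn to Theorem \ref{thmub}. From now on, $m$ is a large even integer, and $r$ is the integer with
$$22\cdot 2^r\leq m<44\cdot 2^r.$$
Let $B$ be the tree with root $s$ in which all leaves have depth $r$ and all other vertices have degree $3$. It has $3\cdot 2^r-2$ vertices and $3\cdot 2^{r-1}$ leaves. In a cubic graph containing $B$, we call the edges not in $B$ {\it outer}. The Laplacian of a graph $F$ is given by $\Delta_Fh(u)=\sum_{v:\,uv\in E(F)}(h(u)-h(v))$.

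We need a cubic graph of order exactly $m$ in which the expected time to reach $s$ is almost the same from all outer edges. The next lemma provides it. Its proof distributes the surplus vertices by minimizing an energy, as in the classical construction of Fekete points. For the basic properties of effective resistance, see \cite[Chapter 2]{lp}.

\begin{lemma}\label{lembase}
There are a connected cubic graph $F$ of order $m$ containing $B$ and a function $h:V(F)\to\mathbb{R}$ such that $\Delta_Fh=1-m{\bf 1}_{\{s\}}$, and $h(u)=O(1)$ for every vertex $u$ incident with an outer edge.
\end{lemma}
{\it Proof:} By Friedman's theorem \cite{fr}, for every $\epsilon>0$ there are cubic graphs of every sufficiently large even order whose second largest adjacency eigenvalue is at most $2\sqrt2+\epsilon$. Let $K$ be a cubic graph of order $2^r$ for which this eigenvalue is at most $2.9$. Subdivide every edge of $K$ three times, and identify the $3\cdot 2^{r-1}$ middle subdivision vertices with the leaves of $B$. The resulting graph $F_0$ is connected and has order $7\cdot 2^r-2$. Let $Y$ be the set of its $3\cdot 2^r$ vertices of degree $2$.

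Effective resistances in $K$ are at most $2/(3-2.9)=20$. The subdivision multiplies them by $4$, adding $B$ does not increase them, and every vertex of $Y$ has a neighbor in $V(K)$. So the effective resistance $R(v,v')$ in $F_0$ is at most $82$ for all $v,v'\in Y$.

Consider the functions $b:V(F_0)\to\{0,1,2,\ldots\}$ that vanish outside $Y$ and have sum $\frac{m+2}{2}-11\cdot 2^r$. Their average $\beta$ over $Y$ satisfies $0<\beta<4$. For each such $b$, let $h_1$ be the solution of $\Delta_{F_0}h_1=b-\beta{\bf 1}_Y$ with minimum $0$. Choose $b$ so that the energy $\langle h_1,\Delta_{F_0}h_1\rangle$ is smallest.

If $b(v)\geq 1$, then moving one unit of $b$ from $v$ to $v'\in Y$ changes the energy by $2(h_1(v')-h_1(v))+R(v,v')$. Hence $h_1(v)\leq h_1(v')+41$. We have $\Delta_{F_0}h_1\leq 0$ wherever $b$ vanishes, and $\Delta_{F_0}h_1=0$ outside $Y$. By the maximum principle, $h_1$ attains its maximum at some $v$ with $b(v)\geq 1$, and its minimum in $Y$. Therefore $0\leq h_1\leq 41$, which in turn implies $b=O(1)$.

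For every $v\in Y$, take a connected cubic graph of order $4+2b(v)$ and subdivide one of its edges. Call this graph $D_v$, and join its vertex of degree $2$ to $v$. We obtain a connected cubic graph $F$ of order $7\cdot 2^r-2+(5+2\beta)|Y|=m$.

The function $1-m{\bf 1}_{\{s\}}$ has sum $0$, so it equals $\Delta_Fh$ for some $h$. Summing over $V(D_v)$ shows that $h$ increases by $5+2b(v)$ along the edge from $v$ to $D_v$. Thus the restriction of $h$ to $F_0$ has the form $h_0+2h_1$, where
$$\Delta_{F_0}h_0=1+(5+2\beta){\bf 1}_Y-m{\bf 1}_{\{s\}}.$$
The levels of $B$ together with $Y$ and $V(K)$ form an equitable partition of $F_0$, and the right-hand side is constant on each class. Hence so is $h_0$. Adding a constant to $h$, we may assume that $h_0=0$ on the leaves of $B$. The equations at $Y$ and $V(K)$ then give $h_0=\frac{19}{3}+2\beta$ on $Y$ and $h_0=\frac{20}{3}+2\beta$ on $V(K)$. So $h=O(1)$ on these three classes. Finally, the function $h-h(v)$ on $D_v$ depends only on the graph $D_v$, whose order is bounded. $\Box$

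\medskip

\noindent Consider the non-backtracking random walk in $F$ from a vertex $u\neq s$. Call $t\geq 1$ an {\it outer time} if the edge $X_{t-1}X_t$ is outer. Let $\tau$ be the time of the first visit to $s$. Let $\sigma$ be the last outer time before $\tau$, with $\sigma=0$ if there is none. Put $M=m-2r$.

\begin{lemma}\label{lemtail}
For every $u\neq s$ and every $\Lambda\in[m]$, we have ${\bf P}[\sigma>\Lambda]\leq e^{-\Lambda/M}+O(1/m)$.
\end{lemma}
{\it Proof:} For $t\geq 1$, let $\eta_t=2h(X_t)-h(X_{t-1})$. Averaging over the two choices for $X_{t+1}$ gives
$${\bf E}[\eta_{t+1}\mid X_0,\ldots,X_t]=\eta_t-\Delta_Fh(X_t)=\eta_t-1+m{\bf 1}_{\{s\}}(X_t).$$
Condition for the moment on a history $X_0,\ldots,X_t$ for which $t$ is an outer time and $t<\tau$. After time $\tau$, the walk descends to a leaf of $B$. So $J=\tau+r+1$ is an outer time, and $s$ is visited exactly once before time $J$. For $j\geq t$, optional stopping yields
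$${\bf E}[\min\{J,j\}-t]=m{\bf P}[\tau<j]+\eta_t-{\bf E}[\eta_{\min\{J,j\}}].$$
The right-hand side is bounded as $j\to\infty$, so $J$ is almost surely finite. By Lemma \ref{lembase}, the limit gives ${\bf E}[J-t]=m+O(1)$. As $J=\sigma+2r+1$, every such history satisfies
\begin{equation}\label{eres}
{\bf E}[\sigma-t\mid X_0,\ldots,X_t]=M+O(1).
\end{equation}

We now drop the conditioning. For $t\geq 0$, let $t^+$ be the first outer time greater than $t$, and let
$$q_t={\bf P}[\sigma>t],\qquad Q_t=\sum_{j\geq t}q_j={\bf E}[\max\{\sigma-t,0\}],\qquad\delta_t={\bf E}[t^+-t].$$
Since $\sigma>t$ holds exactly if $t^+<\tau$, applying (\ref{eres}) at time $t^+$ gives
\begin{equation}\label{eQ}
Mq_t-O(1)\leq Q_t\leq Mq_t+\delta_t+O(1).
\end{equation}
During a stay in $B$, the walk first ascends and then descends, and it ascends at least $i$ steps with probability at most $2^{-i}$. Hence the gap between two consecutive outer times has second moment $O(1)$. The first outer time is at most $2r+1$, and a gap of length $j$ contributes at most $j^2$ to $\sum_t(t^+-t)$. Consequently,
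\begin{equation}\label{edelta}
\sum_{t=0}^{\Lambda-1}\delta_t=O(r^2+\Lambda)=O(m).
\end{equation}
If $u\notin V(B)$, then $\delta_0=1$. If $u$ has depth $d$ in $B$, then $\delta_0=r-d+O(1)$ and $q_0=1-\frac23\cdot 2^{-d}$, while $\frac23M2^{-d}\geq 2^{r-d}\geq r-d$. In both cases, (\ref{eQ}) implies $Q_0\leq M+O(1)$. Again by (\ref{eQ}),
$$Q_{t+1}=Q_t-q_t\leq\left(1-\frac1M\right)Q_t+\frac{\delta_t+O(1)}{M}.$$
Iterating this and using (\ref{edelta}), we get $Q_\Lambda\leq Me^{-\Lambda/M}+O(1)$. The first inequality in (\ref{eQ}) now completes the proof. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{thmub}:} Let $C_1$ be a constant to be fixed shortly, and let $n$ be large in terms of $C_1$. Let $m$ be the largest even integer with $m\leq\ell(n)/c-C_1$, and let $r$, $M$, and $F$ be as above. Put
$$k=\left\lfloor\frac{n-6}{m}\right\rfloor\qquad\mbox{and}\qquad\Lambda=\lfloor\log_2k\rfloor.$$
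We have $r=\log_2\log_2n+O(1)$ and $\Lambda=\log_2n-\log_2\log_2n+O(1)$, where the hidden constants do not depend on $C_1$. Hence $\Lambda\leq m$ and $\Lambda=cM+cC_1+O(1)$. As $\frac23c>\frac14$, this gives $e^{-\Lambda/M}\leq\frac23-\frac{C_1}{4m}+O(1/m)$. By Lemma \ref{lemtail} and $2^{-r}<44/m$, we can fix $C_1$ such that
\begin{equation}\label{eslack}
3{\bf P}[\sigma\leq\Lambda]\geq 1+74\cdot 2^{-r}
\end{equation}
for every starting vertex $u\neq s$.

Define a random cubic graph $\tilde F$ on $V(F)\times[k]$ as follows. For every edge $vv'$ of $B$ and every $i\in[k]$, join $(v,i)$ to $(v',i)$. For every outer edge $vv'$, independently, add a uniformly random perfect matching between $\{v\}\times[k]$ and $\{v'\}\times[k]$. We call $i$ the {\it index} of $(v,i)$. Let $S_0=\{s\}\times[k]$.

\begin{claim}\label{claimlift}
Every vertex $\tilde u$ of $\tilde F$ satisfies ${\bf P}\big[w_{(\tilde F,S_0)}(\tilde u)<1\big]\leq 18\Lambda^3/k$.
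\end{claim}
{\it Proof of Claim \ref{claimlift}:} We may assume that $\tilde u=(u,i_0)$ with $u\neq s$. Every walk $P$ from $u$ in $F$ lifts to a unique walk from $\tilde u$ in $\tilde F$. We write $|P|$ for its length. Let ${\cal W}$ be the set of non-backtracking walks from $u$ in $F$ that end with their first visit to $s$ and have no outer time greater than $\Lambda$. Then
\begin{equation}\label{esum}
\sum_{P\in{\cal W}}2^{1-|P|}=3{\bf P}[\sigma\leq\Lambda].
\end{equation}
Let ${\cal P}$ be the set of those initial segments of walks in ${\cal W}$ that end with an outer edge. We process the walks $P\in{\cal P}$ in a fixed order of non-decreasing length. At the start, only the index $i_0$ is {\it used}, and we regard it as introduced by the walk of length $0$. If an initial segment of $P$ has already failed, then we skip $P$. Otherwise, we reveal the last edge of the lift of $P$. If the lift ends in a vertex with a used index, then $P$ {\it fails}. If not, then $P$ {\it introduces} this index, which becomes used.

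Every used index is introduced by exactly one walk, and a non-backtracking walk inside the tree $B$ is determined by its ends. This has two consequences.

First, the lifts of the walks in ${\cal W}$ with no failed initial segment end in distinct vertices of $S_0$. They meet $S_0$ nowhere else, so each such walk $P$ contributes at least $2^{1-|P|}$ to $w_{(\tilde F,S_0)}(\tilde u)$. A walk in ${\cal P}$ of length $t$ has at most $2^{j-t}$ extensions in ${\cal W}$ whose last outer time is $j$, where $t\leq j\leq\Lambda$, and these have length $j+r$. Its failure therefore removes at most
$$\xi_t=(\Lambda-t+1)2^{1-t-r}$$
from the sum in (\ref{esum}).

Second, the lifts of the walks in ${\cal P}$ that are not skipped end with distinct directed edges. Call a failure {\it primary} if the edge in question had not been revealed before. If the failure of $P$ is not primary, then an earlier walk $P'$ revealed the same edge in the opposite direction. This $P'$ is a primary failure, since otherwise it would have introduced the index at its end, and $P$ would consist of $P'$ followed by a backtracking step. The map $P\mapsto P'$ is injective, and $\xi_{|P|}\leq\xi_{|P'|}$.

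Let $Z$ be the sum of $\xi_{|P|}$ over all primary failures $P$. By (\ref{eslack}), (\ref{esum}), and the two observations,
$$w_{(\tilde F,S_0)}(\tilde u)\geq 1+74\cdot 2^{-r}-2Z.$$
When a walk of length $t$ is processed, at most $3\cdot 2^t$ indices are used. A newly revealed edge ends in a uniformly random vertex among those still free in the relevant matching, and all vertices that are not free have used indices. So, given the past, a primary failure has probability at most $3\cdot 2^t/k$. It follows that $Z$ is stochastically dominated by $Z'=\sum_{P\in{\cal P}}\xi_{|P|}I_P$, where the $I_P$ are independent Bernoulli variables with means $\min\{1,3\cdot 2^{|P|}/k\}$. At most $3\cdot 2^{t-1}$ walks in ${\cal P}$ have length $t$, and $2^\Lambda\leq k$. Hence
$${\bf E}[Z']\leq\sum_{t=1}^{\Lambda}\frac{9\cdot 4^t}{2k}\,\xi_t\leq 36\cdot 2^{-r}
\qquad\mbox{and}\qquad
{\bf Var}[Z']\leq\sum_{t=1}^{\Lambda}\frac{9\cdot 4^t}{2k}\,\xi_t^2\leq\frac{18\Lambda^3}{k}\,4^{-r}.$$
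By Chebyshev's inequality, ${\bf P}[Z>37\cdot 2^{-r}]\leq 18\Lambda^3/k$, and the claim follows. $\Box$

\medskip

\noindent Let $S_1$ be the set of vertices $\tilde u$ with $w_{(\tilde F,S_0)}(\tilde u)<1$. By Claim \ref{claimlift} and Markov's inequality, $|S_1|\leq 36m\Lambda^3$ with probability at least $\frac12$.

Connectivity follows from a standard count, cf.~\cite{di}. Extend $B$ to a spanning tree of $F$, and condition on the matchings of its edges, which form $k$ disjoint trees in $\tilde F$. Two further edges of $F$ define two independent uniformly random permutations of these trees. If $\tilde F$ is disconnected, then some non-empty proper subset of the trees is invariant under both permutations. This has probability at most $\sum_{j=1}^{k-1}\binom{k}{j}^{-1}=O(1/k)$. We may therefore fix a connected $\tilde F$ with $|S_1|\leq 36m\Lambda^3$.

Let $e$ be an edge of $\tilde F$, and let $S$ consist of $S_0\cup S_1$ and the two ends of $e$. In a subcubic graph, a vertex of weight at least $1$ keeps weight at least $1$ when the set is enlarged; see the discussion after Lemma 1 in \cite{bor2}. Thus $S$ is an exponential dominating set of $\tilde F$.

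It remains to add $n-mk$ vertices, where $6\leq n-mk\leq m+5$. Subdivide $e$ once if $n$ is even, and twice if $n$ is odd. The number of vertices still missing is odd and at least $5$. Attach a graph of this order to one subdivision vertex, in the way the graphs $D_v$ were attached in Lemma \ref{lembase}. The resulting graph $G$ is connected and subcubic of order $n$, and it is cubic if $n$ is even. The new vertices together with $S$ form an exponential dominating set of $G$. Hence
$$\gamma_e(G)\leq\frac nm+O\big((\log_2n)^4\big)\leq\frac{n}{m-1}\leq\frac{c\,n}{\ell(n)-c(C_1+3)},$$
as required. $\Box$

\medskip

\noindent {\it Proof of Proposition \ref{proptree}:} Build a rooted tree $T_0$ as follows. The root has three children. One of them is a leaf, and the other two have two children each. To each of these four grandchildren, attach two pendant paths, of lengths $2$ and $3$. The tree $T_0$ has $9$ leaves and $19$ other vertices.

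Consider a vertex that is neither a leaf nor adjacent to one. If it is a child or grandchild of the root, then there are three leaves at distances $2,3,3$ from it. Otherwise, it lies on a pendant path of length $3$, and its distances to the leaves are $2,3,4,5,6,7,7,8,8$, which gives weight $\frac{65}{64}$. So the leaves form an exponential dominating set of $T_0$.

Arrange $t$ copies of $T_0$ in a row, and identify a leaf of each copy with a leaf of the next, using no leaf twice. Let $S$ be the set of the $8t+1$ vertices that come from leaves. Attach $3(8t+1)-9t=15t+3$ new endvertices so that every vertex of $S$ has degree $3$. The resulting subcubic tree has order $19t+(8t+1)+(15t+3)=42t+4$, and $S$ is an exponential dominating set of it. $\Box$

\section{Open problems}

Theorems \ref{thmlb} and \ref{thmub} leave only the bounded term in the denominator undetermined. Does it converge as $n\to\infty$, or does it oscillate? The graphs of Theorem \ref{thmub} are highly structured. Does a uniformly random cubic graph of order $n$ also satisfy $\gamma_e(G)=(c+o(1))n/\log_2n$ with high probability, and, if so, what is its second-order term? Finally, what is the infimum of $\gamma_e(T)/|V(T)|$ over all subcubic trees $T$? By \cite{bor2} and Proposition \ref{proptree}, it lies between $\frac16$ and $\frac{4}{21}$.

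\end{document}
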